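\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\algo}[1]{\par\medskip\noindent\fbox{\parbox{0.96\textwidth}{#1}}\par\medskip}
\newcommand{\heading}[1]{\medskip\begin{center}\scshape #1\end{center}\smallskip}

\begin{document}

\title[The dimension of complete simple games]
{The largest dimension of a complete simple game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest dimension of a complete simple game with $n$ players
has order of magnitude $2^n/n^{5/2}$. Equivalently, this is the number of linear
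inequalities needed in the worst case to describe a regular Boolean function of
$n$ variables. The best bounds available so far were of order $2^n/n^{7/2}$ and
$2^n/n$. The upper bound comes from an algorithm that combines an asymmetric
covering code on the weak players with a chain partition on the strong players.
For the lower bound we prove that a set of linearly many strict partitions of an
integer which is cut off by a hyperplane can be described with $O(n)$ bits. The
proof rests on an exchange argument for knapsack solutions. We also show that for
complete games with $t$ types of players the largest dimension grows at the
exponential rate $2^{1-1/t}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N=\{1,2,\dots,n\}$ be a set of \emph{players}. Its subsets are called
\emph{coalitions}. A \emph{simple game} is a family $\cL$ of coalitions which is
closed under taking subsets, contains $\emptyset$ and does not contain $N$. The
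members of $\cL$ are \emph{losing} and all other coalitions are \emph{winning}.
The game is \emph{weighted} if there are real numbers $w_1,\dots,w_n,q\ge0$ such
that
$$
\cL=\{X\subseteq N : w(X)\le q\},\qquad\text{where } w(X)=\sum_{i\in X}w_i .
$$
The \emph{dimension} of a simple game $\cL$ is the least number of weighted games
whose families of losing coalitions have union $\cL$. Thus it is the least number
of weighted votes such that a coalition wins if and only if it wins each of them.

A simple game is \emph{complete} if its players can be numbered from the weakest
to the strongest, that is, in such a way that
\begin{equation}\label{shift}
X\in\cL,\quad j\in X,\quad i\notin X,\quad i<j
\qquad\Longrightarrow\qquad (X\setminus\{j\})\cup\{i\}\in\cL .
\end{equation}
We always use such a numbering. Two players are of the same \emph{type} if
interchanging them leaves $\cL$ unchanged. Complete games are also known as
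regular Boolean functions and as shifted simplicial complexes. If a coalition is
read as a partition with distinct parts, they are the non-empty proper order
ideals in the lattice of shifted Ferrers diagrams with parts at most $n$.

Weighted games are complete, but the converse fails. Consider the following game
with six players and two types, taken from \cite{kurz}:
\begin{equation}\label{small}
X \text{ is winning}\quad\Longleftrightarrow\quad \{5,6\}\subseteq X
\ \text{ or }\ |X|\ge4 .
\end{equation}
For any weights, the losing coalitions $\{1,2,5\}$ and $\{3,4,6\}$ together weigh
as much as the winning coalitions $\{5,6\}$ and $\{1,2,3,4\}$. So the game is not
weighted. Its dimension is $2$, as the weights $(2,2,2,2,3,5)$ and
$(2,2,2,2,5,3)$ with $q=7$ show.

\smallskip

How far from weighted can a complete game be? Let $D(n)$ denote the largest
dimension of a complete simple game with $n$ players. The strongest estimates
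that we know from the literature are these.

\begin{theo}[\cite{kurz}, \cite{olsen}]\label{old}
There are constants $c_1,c_2>0$ such that, for all $n$,
$$
c_1\,\frac{2^n}{n^{7/2}}\ \le\ D(n)\ \le\ c_2\,\frac{2^n}{n}.
$$
\end{theo}

For the history of the notion of dimension see \cite{TZ}. In the theory of
Boolean functions it appears as the threshold number \cite{HIP}. Zuev and Trishin
\cite{ZT}, and later Olsen, Kurz and Molinero \cite{OKM}, constructed simple games
of dimension at least $\frac1n\binom{n}{\lfloor n/2\rfloor}$. The upper bound in
Theorem~\ref{old} is due to Olsen \cite{olsen}. It is derived from covering codes
and holds for all simple games.

The worst-case growth of the dimension of \emph{complete} games is the subject of
\cite{FP}, \cite{OS} and \cite{kurz}. The examples of Freixas and Puente \cite{FP}
show that it is at least linear. O'Dwyer and Slinko \cite{OS} proved that it is
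exponential, and Kurz \cite{kurz} reached dimension $2^{n/2}/n^2$, up to a
constant factor, with only two types of players. Kurz also compared the lower
bound of Peled and Simeone \cite{PS} on the number of complete games with the
number of Boolean combinations of weighted games. Applied to the dimension, this
counting argument gives the lower bound in Theorem~\ref{old}.

\medskip

In this paper we close the gap in Theorem~\ref{old}. Neither of the two bounds is
sharp, and $D(n)$ has order of magnitude $2^n/n^{5/2}$. In particular, the worst
complete game needs fewer weighted votes than the worst simple game, by a factor
of order at least $n$.

\section{Slices and caps}\label{caps}

In this section we introduce the games which attain the largest dimension up to a
constant factor, and we state our results.

\medskip

{\bf Notation.} We write $X\sd Y$ for the symmetric difference of two coalitions,
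and $X+a$ for $X\cup\{a\}$. The \emph{size of the partition} $X$ is
$$
\nu(X)=\sum_{i\in X}i ,
$$
whereas $|X|$ is the number of its players. The phrase `for large $n$' means that
$n$ exceeds an absolute constant.

\medskip

{\bf The games attached to a slice.} Let $r$ be an integer with $0<r<\nu(N)$. The
\emph{slice} $\cS_r$ is the family of coalitions $X$ with $\nu(X)=r$. For
$\cA\subseteq\cS_r$ we set
$$
\cL_{\cA}=\{X\subseteq N:\nu(X)<r\}\cup\cA .
$$
Deleting a player decreases $\nu$, and so does replacing a player by a weaker
one. Hence $\cL_\cA$ is a complete simple game for every choice of $\cA$.

\medskip

{\bf Caps.} A \emph{cap} of $\cS_r$ is a family of the form
$$
\cG=\{X\in\cS_r: w(X)\le q\},
$$
where $w_1,\dots,w_n,q$ are arbitrary real numbers. If $\cL_\cA$ is a union of $d$
weighted games, then $\cA$ is a union of $d$ caps. So the dimension of $\cL_\cA$
is large if $\cA$ is large and contains only small caps.

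\medskip

Our main theorem reads as follows.

\begin{theo}\label{main}
There is an absolute constant $c$ such that, for large $n$,
$$
\frac1{1024}\cdot\frac{2^n}{n^{5/2}}\ \le\ D(n)\ \le\ c\cdot\frac{2^n}{n^{5/2}} .
$$
The lower bound is attained by a game of the form $\cL_\cA$.
\end{theo}

The \emph{codimension} of a simple game is the least number of weighted votes such
that a coalition wins if and only if it wins at least one of them. In the
\emph{dual} of a game, a coalition loses if and only if its complement wins in the
given game. Duality preserves weightedness and completeness, and it interchanges
dimension and codimension. This gives the following.

\begin{cor}
The largest codimension of a complete simple game with $n$ players has order of
magnitude $2^n/n^{5/2}$.
\end{cor}

Let $D_t(n)$ be the largest dimension of a complete simple game with $n$ players
and at most $t$ types. The next theorem shows that the exponential rate of Kurz's
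games with two types is best possible, and it determines the rate for every $t$.

\begin{theo}\label{types}
For $2\le t\le n/2$ we have
$$
n^{-2(t-1)}\,2^{(1-1/t)n}\ \le\ D_t(n)\ \le\ 2^{(1-1/t)n}.
$$
The lower bound is attained by the game in Example~\ref{hier}.
\end{theo}

The set $\cA$ in Theorem~\ref{main} is chosen at random. Theorem~\ref{types} with
$t=\lceil\sqrt{n/\log n}\,\rceil$ gives explicit games that come close.

\begin{cor}
There are explicit complete simple games with $n$ players and dimension
$2^{\,n-O(\sqrt{n\log n})}$.
\end{cor}

We have not tried to optimize the constants in Theorem~\ref{main}, and we do not
know whether $n^{5/2}D(n)/2^n$ converges.

\medskip

Our proofs use several ideas from earlier work. Covering codes were first applied
to the dimension by Olsen \cite{olsen}. Bounding the threshold subsets of a random
function is the approach of Zuev and Lipkin \cite{ZL} to arbitrary Boolean
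functions. We describe a cap by its Chow parameters \cite{chow}. For a cap with
$O(n)$ members this takes $O(n\log n)$ bits if done directly, and the main
difficulty is to remove the logarithm. We do so by showing that all members of a
small cap are close to a greedy solution of a knapsack problem. Proximity
arguments of this kind, based on additive combinatorics, underlie the knapsack
algorithms in \cite{CLMZ}, \cite{bring} and \cite{jin}. The version we need is
Lemma~\ref{exchange}, which we prove from scratch.

\medskip

Section~\ref{cover} contains the Algorithm COVER, which writes a complete game as
a union of few weighted games, and Section~\ref{examples} contains examples. In
Section~\ref{encode} we give the Algorithm ENCODE, which assigns a short
description to a cap. All proofs are collected in Section~\ref{proofs}.

\section{The Algorithm COVER}\label{cover}

Fix a complete simple game $\cL$ with $n\ge2$ players. We first describe the
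weighted games that the algorithm uses.

\medskip

{\bf The game above a losing coalition.} For $Y\in\cL$ let
$$
\cT(Y)=\{X\subseteq N : |X\setminus Y|\le2 \text{ and } X\cup Y\in\cL\}.
$$
This is a simple game, and $\cT(Y)\subseteq\cL$. The following routine produces
weights for it. It is the usual dismantling of a threshold graph \cite{CH}.

\algo{{\bf WEIGH.} Give weight $0$ to the players in $Y$. Give weight $3$ to every
player $a\notin Y$ for which $Y+a$ is winning. Let $V$ be the set of the remaining
players.

\smallskip
Repeat for $h=1,2,\dots$ as long as $|V|\ge2$: [ Let $a=\min V$ and $z=\max V$.
If $Y+a+z$ is losing, set $w_a=1-4^{-h}$ and delete $a$ from $V$. Otherwise set
$w_z=1+4^{-h}$ and delete $z$ from $V$. ]

\smallskip
If a player is left in $V$, give this player weight $1$.}

\begin{lem}\label{weigh}
The weights produced by {\rm WEIGH} satisfy $\cT(Y)=\{X: w(X)\le2\}$.
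\end{lem}

\medskip

{\bf The code and the chains.} Let $m=\lfloor n/2\rfloor$. We split the players
into the weak half $N'=\{1,\dots,m\}$ and the strong half $N''=N\setminus N'$, and
we use two published results.

The first is the theorem of Cooper, Ellis and Kahng \cite{CEK} on asymmetric
covering codes, in the case of radius $2$ and after taking complements. It states
that there is an absolute constant $\kappa$ and, for every $m\ge1$, a family $\cC$
of at most $\kappa2^m/m^2$ subsets of $N'$ with this property:
\begin{equation}\label{code}
\text{for every } P\subseteq N' \text{ there is } C\in\cC \text{ with }
C\subseteq P \text{ and } |P\setminus C|\le2 .
\end{equation}
The second \cite{BEK} states that the subsets of $N''$ can be partitioned into
$\binom{n-m}{\lfloor (n-m)/2\rfloor}$ chains with respect to inclusion. We fix
such a family and such a partition. Neither depends on $\cL$.

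\algo{{\bf COVER.} Repeat for every $C\in\cC$ and every chain $\Gamma$ of the
partition: [ Consider the losing coalitions of the form $Y=C\cup G$ with
$G\in\Gamma$. Output $\cT(Y)$ for the three largest of them, or for all of them if
there are fewer than three. ]}

\begin{lem}\label{covers}
The union of the games in the output of {\rm COVER} is $\cL$.
\end{lem}

\section{Examples}\label{examples}

The first two examples illustrate Section~\ref{cover} for the game \eqref{small}.
The third introduces the games used for Theorem~\ref{types}.

\begin{ex}
We apply WEIGH to $Y=\{1\}$. At the start $V=\{2,3,4,5,6\}$. The coalitions
$\{1,2,6\}$, $\{1,3,6\}$ and $\{1,4,6\}$ are losing, so the players $2,3,4$ are
deleted in this order. Since $\{1,5,6\}$ is winning, player $6$ is deleted next.
We obtain
$$
w=\Bigl(0,\ 1-\tfrac14,\ 1-\tfrac1{16},\ 1-\tfrac1{64},\ 1,\ 1+\tfrac1{256}\Bigr).
$$
The only pair of weight greater than $2$ is $\{5,6\}$, as it should be.
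\end{ex}

\begin{ex}
For $N'=\{1,2,3\}$ the family $\cC=\{\emptyset,\{1\}\}$ satisfies \eqref{code}.
As chains in $N''$ we take
$$
\emptyset\subset\{4\}\subset\{4,5\}\subset\{4,5,6\},\qquad
\{5\}\subset\{5,6\},\qquad \{6\}\subset\{4,6\}.
$$
For $C=\{1\}$ and the first chain, COVER outputs $\cT(\{1,4,5\})$, $\cT(\{1,4\})$
and $\cT(\{1\})$. The maximal losing coalition $\{1,2,3\}$ belongs to the third of
these games only.
\end{ex}

\begin{ex}\label{hier}
Let $2\le t\le n/2$, $m=\lfloor n/t\rfloor$ and $k=\lfloor m/2\rfloor$. Divide $N$
into intervals $N_1,\dots,N_t$ of at least $m$ players each, where $N_1$ contains
the strongest players, $N_2$ the next strongest, and so on. Declare $X$ to be
losing if and only if
$$
|X\cap(N_1\cup\dots\cup N_j)|\le jk\qquad\text{for } j=1,\dots,t .
$$
Replacing a player by a weaker one increases none of the left-hand sides. Hence
this is a complete game with at most $t$ types. It belongs to the class of
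disjunctive hierarchical games, from which the examples in \cite{OS} and
\cite{kurz} are also drawn.
\end{ex}

\section{The Algorithm ENCODE}\label{encode}

We now turn to the lower bound. The input of the next algorithm is a cap $\cG$ of
a slice $\cS_r$, together with real numbers $w_1,\dots,w_n,q$ that define it. The
algorithm computes a greedy coalition $Z$ and records, for every player, how many
members of $\cG$ disagree with $Z$ about that player.

\algo{{\bf ENCODE.} List the players in order of increasing ratio $w_i/i$,
breaking ties arbitrarily. Let $Z$ be the longest initial segment of the list with
$\nu(Z)\le r$.

\smallskip
For $i=1,\dots,n$ let $d_i$ be the number of coalitions $X\in\cG$ with
$i\in X\sd Z$.

\smallskip
Output $Z$ and $d=(d_1,\dots,d_n)$.}

For instance, let $n=6$, $r=10$, $w=(1,1,2,3,6,5)$ and $q=8$. The cap consists of
$\{1,2,3,4\}$, $\{4,6\}$ and $\{1,3,6\}$. The list is $2,3,4,6,1,5$, and the output
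is $Z=\{2,3,4\}$ and $d=(2,2,1,1,0,2)$.

For a cap with $128n$ members a single $d_i$ might be of order $n$. The following
theorem says that the geometric mean of the numbers $1+d_i$ is nevertheless
bounded. It is the key to the lower bound.

\begin{theo}\label{key}
Let $0<r<\nu(N)$.
\begin{enumerate}
\item Two caps of $\cS_r$ with the same number of members and the same output are
equal.
\item For large $n$, the output for a cap with $128n$ members satisfies
$$
\prod_{i=1}^n(1+d_i)\le2^{54n}.
$$
\item For large $n$, the slice $\cS_r$ has at most $2^{110n}$ caps with $128n$
members.
\end{enumerate}
\end{theo}

\section{The proofs}\label{proofs}

\heading{6.1. The upper bound in Theorem~\ref{main}}

{\it Proof of Lemma~\ref{weigh}.} Let $V_0$ be the set $V$ at the start of the
loop. All players in $V_0$ receive weights between $3/4$ and $5/4$. We have
$w(X)=w(X\setminus Y)$.

If $X\setminus Y$ contains a player outside $V_0$, then $w(X)\ge3$ and $X\cup Y$
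is winning. So let $X\setminus Y\subseteq V_0$. If $|X\setminus Y|\le1$, then
$w(X)\le2$ and $X\cup Y$ is losing. If $|X\setminus Y|\ge3$, then $w(X)\ge9/4$. In
all these cases the assertion holds.

It remains to treat $X\setminus Y=\{x,y\}$. Let $x$ be the one of the two players
that leaves $V$ first, say in step $h$, and let $a$ and $z$ be the minimum and the
maximum of $V$ in that step. Then $a\le y\le z$ and $|w_y-1|\le4^{-h-1}$. If
$Y+a+z$ is losing, then $x=a$ and $w_x+w_y<2$, and $Y+x+y$ is losing by
\eqref{shift}. If $Y+a+z$ is winning, then $x=z$ and $w_x+w_y>2$, and $Y+x+y$ is
winning by \eqref{shift}. \qed

\medskip

{\it Proof of Lemma~\ref{covers}.} The games in the output are contained in $\cL$
and are closed under taking subsets. Hence it suffices to find every maximal
losing coalition $X$ in one of them. Write $P=X\cap N'$ and $G=X\cap N''$. Let
$\Gamma$ be the chain containing $G$, and choose $C$ for $P$ as in \eqref{code}.
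The coalition $Y=C\cup G$ is losing and $X\in\cT(Y)$. We show that $\cT(Y)$ is
output when COVER processes $C$ and $\Gamma$.

If not, then $\Gamma$ has members $G\subsetneq G_1\subsetneq G_2\subsetneq G_3$
such that $C\cup G_3$ is losing. The set $G_3\setminus G_1$ contains at least two
players, and they are stronger than all players in $N'$. In $C\cup G_3$ replace
$|P\setminus C|$ of them by the players in $P\setminus C$, and delete the rest of
$G_3\setminus G_1$. By \eqref{shift} the resulting coalition $P\cup G_1$ is
losing. It properly contains $X$, which contradicts the maximality of $X$. \qed

\medskip

By Lemmas~\ref{weigh} and~\ref{covers}, with $m=\lfloor n/2\rfloor$,
$$
D(n)\le3\kappa\,\frac{2^m}{m^2}\binom{n-m}{\lfloor(n-m)/2\rfloor}
=O\Bigl(\frac{2^n}{n^{5/2}}\Bigr).
$$

\heading{6.2. The exchange lemma}

Let $e_1,\dots,e_n\ge0$ be real numbers and let $Z$ be a coalition. We define the
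\emph{cost} of a coalition $X$ by
\begin{equation}\label{cost}
\cost(X)=\sum_{i\in X\sd Z}i\,e_i .
\end{equation}
The next lemma concerns a coalition that differs from $Z$ in many players with
large $e_i$. We can then undo some of these differences and restore the value of
$\nu$, in many ways, by means of players with small $e_i$.

\begin{lem}\label{exchange}
Let $n$ be large and let $k$ be an integer with $n^{9/10}\le k\le n$. Let $B$ be a
set of $k$ players such that $e_i\le e_j$ whenever $i\in B$ and $j\notin B$.
Suppose that the coalition $X$ satisfies
$$
|\nu(X)-\nu(Z)|\le n\qquad\text{and}\qquad
\nu\bigl((X\sd Z)\setminus B\bigr)\ge1280\,\frac{n^3}{k^2}.
$$
Then there are at least $n^{3/2}$ coalitions $X'$ with $\nu(X')=\nu(X)$ and
$\cost(X')\le\cost(X)$.
\end{lem}

{\it Proof.} Replacing $X$, $Z$ and $X'$ by their complements changes neither the
hypotheses nor the conclusion. So we may assume that $B'=B\setminus X$ has at
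least $k/2$ elements. Let $\theta=\max_{i\in B}e_i$. We proceed in four steps.

\medskip

{\it Step 1. A popular sum.} The set $B'$ contains at least $k^2/10$ pairs of
distinct players, and their sums are less than $2n$. Hence there is an integer
$b\le2n$ such that the set
$$
U=\{u : u<b/2,\ u\in B',\ b-u\in B'\}
$$
has cardinality
$$
p\ge\frac{k^2}{20n}\ge\frac{n^{4/5}}{20}.
$$
The $p$ pairs $\{u,b-u\}$ with $u\in U$ are disjoint, and $p<b/2$. Put
$m=\lfloor b/p\rfloor$. Then $2\le m\le40n^2/k^2$. Thus $E=(X\sd Z)\setminus B$
satisfies $\nu(E)\ge32nm$.

\medskip

{\it Step 2. Groups of differences.} We construct disjoint subsets
$G_1,\dots,G_m$ of $X\sd Z$ such that the numbers
$\sigma_j=\nu(X)-\nu(X\sd G_j)$ satisfy
\begin{equation}\label{groups}
6n\le\sigma_j<7n,\qquad \nu(G_j\setminus B)\ge\sigma_j,\qquad G_j\cap B'=\emptyset .
\end{equation}
Note that $\sigma_j=\nu(G_j\cap X)-\nu(G_j\setminus X)$. We use repeatedly that a
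set of players with sum at least $y\ge 0$ has a subset with sum in $[y,y+n)$. Such
a subset is found by adding one player at a time.

\smallskip

{\it Case 1: $\nu(E\cap X)\ge16nm$.} Choose successively disjoint sets
$G_j\subseteq E\cap X$ with $6n\le\nu(G_j)<7n$. Then $\sigma_j=\nu(G_j)$, and
\eqref{groups} holds because $E$ is disjoint from $B$.

\smallskip

{\it Case 2: $\nu(E\setminus X)\ge16nm$.} Choose disjoint sets
$H_1,\dots,H_m\subseteq E\setminus X$ with $7n\le\nu(H_j)<8n$. Since
$E\setminus X\subseteq Z\setminus X$, we have
$$
\nu(X\setminus Z)\ge\nu(Z\setminus X)-n\ge15nm .
$$
So we can choose disjoint sets $H'_1,\dots,H'_m\subseteq X\setminus Z$ with
$$
\nu(H_j)+6n\le\nu(H'_j)<\nu(H_j)+7n ,
$$
as each of them has sum less than $15n$. Let $G_j=H_j\cup H'_j$. Then
$\sigma_j=\nu(H'_j)-\nu(H_j)$ lies in $[6n,7n)$, and
$\nu(G_j\setminus B)\ge\nu(H_j)\ge7n$. Finally, $H_j$ is disjoint from $B$, and
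$H'_j\subseteq X$ is disjoint from $B'$. This gives \eqref{groups}.

\medskip

{\it Step 3. Matching the residue.} Let $s_j=\sigma_1+\dots+\sigma_j$ for
$0\le j\le m$. Each of the $m+1$ translates $s_j+U$ consists of $p$ distinct
residues modulo $b$, and $(m+1)p>b$. So there are $j<l$ and $u,u'\in U$ with
$s_j+u\equiv s_l+u'\pmod b$. Put
$$
G=G_{j+1}\cup\dots\cup G_l,\qquad \sigma=s_l-s_j .
$$
Then $\sigma\equiv u-u'\pmod b$, and so
$$
\sigma=u+(b-u')+hb
$$
for an integer $h$. Here $u$ and $b-u'$ are distinct players in $B'$, because
$u<b/2<b-u'$. Their sum is less than $3b/2$, while $\sigma\ge6n\ge3b$. Hence
$h\ge2$. On the other hand, for large $n$,
$$
h\le\frac{\sigma}{b}\le\frac{7nm}{b}\le\frac{7n}{p}\le140\,n^{1/5}\le p-4 .
$$
At least $p-2$ of the pairs from Step~1 contain neither $u$ nor $b-u'$. Any $h$ of
these pairs, together with $u$ and $b-u'$, form a set $I\subseteq B'$ with
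$\nu(I)=\sigma$. For large $n$ the number of sets $I$ obtained in this way is at
least
$$
\binom{p-2}{h}\ge\binom{p-2}{2}\ge n^{3/2}.
$$

{\it Step 4. The exchange.} Each such $I$ is disjoint from $X$ and from $G$. Hence
the coalitions $X'=(X\sd G)\cup I$ are distinct, and
$\nu(X')=\nu(X)-\sigma+\sigma=\nu(X)$. We have $G\subseteq X\sd Z$, and
$e_i\ge\theta$ for $i\notin B$. By \eqref{groups},
$$
\cost(X\sd G)=\cost(X)-\sum_{i\in G}i\,e_i
\le\cost(X)-\theta\,\nu(G\setminus B)\le\cost(X)-\theta\sigma .
$$
Adding the players in $I$ raises the cost by at most
$\sum_{i\in I}i\,e_i\le\theta\sigma$. Therefore $\cost(X')\le\cost(X)$. \qed

\heading{6.3. The proof of Theorem~\ref{key}}

{\it Part (1).} This is Chow's argument \cite{chow}. Let $\cG$ and $\cG'$ be caps
with $s$ members and the same output, and let $\cG$ be defined by $w$ and $q$. In
both caps, the number of members containing $i$ is $d_i$ if $i\notin Z$, and it is
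$s-d_i$ if $i\in Z$. Hence $\sum_{X\in\cG}w(X)=\sum_{X\in\cG'}w(X)$, and thus
$$
\sum_{X\in\cG\setminus\cG'}w(X)=\sum_{X\in\cG'\setminus\cG}w(X).
$$
The two sums have equally many terms. The terms on the left are at most $q$, and
those on the right exceed $q$. So both sums are empty, and $\cG=\cG'$.

\medskip

{\it Part (2).} Since $r<\nu(N)$, some player follows $Z$ in the list of ENCODE.
Let $\lambda$ be the ratio $w_i/i$ of the first such player. Then
$0\le r-\nu(Z)<n$. Moreover $w_i-\lambda i\le0$ for $i\in Z$, and
$w_i-\lambda i\ge0$ for $i\notin Z$. Define the cost by \eqref{cost} with
$e_i=|w_i/i-\lambda|$. For $X\in\cS_r$ we obtain
$$
w(X)=\lambda r+\sum_{i\in X}(w_i-\lambda i)
=\lambda r+\sum_{i\in Z}(w_i-\lambda i)+\cost(X).
$$
On the slice, weight and cost therefore differ by a constant. Consequently, if
$X\in\cG$, $X'\in\cS_r$ and $\cost(X')\le\cost(X)$, then $X'\in\cG$.

\medskip

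{\bf Claim.} Let $k$ be an integer with $n^{9/10}\le k\le n$. Then at most $3k$
players $i$ satisfy $d_i>2^{18}(n/k)^4$.

\smallskip

To see this, let $B$ consist of $k$ players with the smallest values of $e_i$. For
large $n$ we have $|\cG|=128n<n^{3/2}$. By Lemma~\ref{exchange}, every $X\in\cG$
thus satisfies $\nu((X\sd Z)\setminus B)<1280n^3/k^2$. Summation over $\cG$ gives
$$
\sum_{i\notin B}i\,d_i\le128n\cdot1280\,\frac{n^3}{k^2}\le2^{18}\,\frac{n^4}{k^2}.
$$
A player $i\notin B$ with $i>k$ and $d_i>2^{18}(n/k)^4$ contributes more than
$2^{18}n^4/k^3$ to this sum. So there are at most $k$ such players. In addition
there are $k$ players in $B$ and $k$ players with $i\le k$. This proves the claim.

\medskip

Let $\delta_1\ge\delta_2\ge\dots\ge\delta_n$ be the numbers $d_i$ in decreasing
order. If $j\ge4n^{9/10}$, we put $k=\lfloor(j-1)/3\rfloor$. For large $n$ we have
$j\ge12$, so that $k\ge j/4\ge n^{9/10}$. Since $3k<j$, the claim gives
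$\delta_j\le2^{18}(4n/j)^4$. If $j<4n^{9/10}$, then $(4n/j)^{10}>n$, and hence
$\delta_j\le128n\le2^7(4n/j)^{10}$. In both cases
$$
1+\delta_j\le2^{19}\Bigl(\frac{4n}{j}\Bigr)^{10}=2^{39}\Bigl(\frac nj\Bigr)^{10}.
$$
Using $n^n/n!\le\exp(n)$ and $\exp(10)<2^{15}$, we conclude that
$$
\prod_{i=1}^n(1+d_i)\le2^{39n}\Bigl(\frac{n^n}{n!}\Bigr)^{10}\le2^{54n}.
$$

{\it Part (3).} The number of vectors $d$ of non-negative integers that satisfy
the inequality in Part~(2) is at most
$$
2^{108n}\sum_{d_1,\dots,d_n\ge0}\ \prod_{i=1}^n\frac1{(1+d_i)^2}
=2^{108n}\Bigl(\frac{\pi^2}6\Bigr)^n\le2^{109n}.
$$
There are at most $2^n$ possibilities for $Z$. Now apply Part~(1). \qed

\heading{6.4. The lower bound in Theorem~\ref{main}}

We first choose a large slice. For a uniformly random coalition $X$, the variance
of $\nu(X)$ is $\frac14\sum_{i=1}^n i^2\le n^3/4$. By Chebyshev's inequality, at
least three quarters of all coalitions have $\nu(X)$ within distance $n^{3/2}$ of
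the mean. At most $3n^{3/2}$ integers lie in this range. Hence there is an $r$
with
$$
|\cS_r|\ge\frac{2^n}{4n^{3/2}} .
$$
For large $n$ this slice has more than one member, so $0<r<\nu(N)$.

Let $\cA$ be a uniformly random subset of $\cS_r$. By symmetry,
$|\cA|\ge|\cS_r|/2$ with probability at least $1/2$. By Theorem~\ref{key}, the
probability that $\cA$ contains a cap with $128n$ members is at most
$$
2^{110n}\cdot2^{-128n}<\frac12 .
$$
So we can fix a set $\cA$ with $|\cA|\ge|\cS_r|/2$ that contains no such cap.

Then $\cA$ contains no larger cap either. Indeed, the members of a cap are
strictly lighter than the other members of the slice. A small perturbation of the
weights preserves this and makes the weights of all coalitions distinct. After the
perturbation, the $128n$ lightest members form a cap.

Every weighted game contained in $\cL_\cA$ meets $\cS_r$ in a cap contained in
$\cA$. It therefore contains fewer than $128n$ members of $\cA$, and the dimension
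of the complete game $\cL_\cA$ is at least
$$
\frac{|\cA|}{128n}\ge\frac1{1024}\cdot\frac{2^n}{n^{5/2}} .
$$
This completes the proof of Theorem~\ref{main}. \qed

\heading{6.5. The proof of Theorem~\ref{types}}

For the upper bound we use weighted games that treat one type symmetrically, as in
\cite{kurz}. A game with at most $t$ types has a set $T$ of at least $n/t$ players
of the same type. For a losing coalition $R\subseteq N\setminus T$, let $q_R$ be
the largest number of players in $T$ that can be added to $R$ without making it
winning. It does not matter which players in $T$ are added. Give weight $0$ to the
players in $R$, weight $1$ to those in $T$ and weight $n+1$ to all others. The
coalitions of weight at most $q_R$ are losing, and they include every losing $X$
with $X\setminus T=R$. Hence the dimension is at most
$2^{n-|T|}\le2^{(1-1/t)n}$.

\medskip

For the lower bound we consider the game in Example~\ref{hier}, and we extend the
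argument that Kurz \cite{kurz} gave for two types. Identify $m$ players of $N_j$
with the residues modulo $m$. Following Graham and Sloane \cite{GS}, take all
$k$-element sets of these players whose sum lies in a most frequent residue class.
Their number $M$ does not depend on $j$, and
$$
M\ge\frac1m\binom mk\ge\frac{2^m}{m(m+1)}\ge\frac{2^{m+1}}{n^2}\ge\frac{2^{n/t}}{n^2}.
$$
Any two distinct ones among them, $P$ and $Q$, satisfy $|P\setminus Q|\ge2$,
because exchanging a single player changes the sum. Denote these sets by $P_j(a)$,
where $a\in\mathbb Z/M\mathbb Z$, and consider the $M^{t-1}$ losing coalitions
$$
P_1(a_1)\cup\dots\cup P_t(a_t)\qquad\text{with}\quad a_1+\dots+a_t=0 .
$$

Let $X$ and $Y$ be two of these coalitions. They differ in at least two intervals
$N_i$ and $N_j$, where $i<j$. Choose a player $y\in(Y\setminus X)\cap N_i$ and two
players $x,x'\in(X\setminus Y)\cap N_j$, and put
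$$
X'=(X\setminus\{x,x'\})\cup\{y\},\qquad Y'=(Y\setminus\{y\})\cup\{x,x'\}.
$$
The coalition $X'$ has $ik+1$ players in $N_1\cup\dots\cup N_i$, and $Y'$ has
$jk+1$ players in $N_1\cup\dots\cup N_j$. So both are winning. Since
$w(X')+w(Y')=w(X)+w(Y)$ for all weights, no weighted game contained in $\cL$
contains both $X$ and $Y$. Thus the dimension is at least
$M^{t-1}\ge n^{-2(t-1)}2^{(1-1/t)n}$. \qed

\end{document}
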